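# Differences in clinical practice identify longitudinal superoptimal regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superoptimal regimes use a decision maker's intended treatments, and so do at least as well as both the decision maker and the best conventional algorithm. For time-varying treatments, existing identification results rely on special trials or on proxies that treatment cannot affect. We show that two observational cohorts with different treatment practices can take their place. Suppose that the measured covariates and an unmeasured state form a Markov process whose transitions are shared by the cohorts. Under completeness and bridge conditions, we identify the value of every regime for a binary time-varying treatment whenever the treatment probabilities differ between the cohorts. Cohort membership may be confounded, and no homogeneity, monotonicity or negative control outcome is assumed. For finite, time-homogeneous models we remove the completeness and bridge conditions and obtain an exact criterion, for any number of treatments and cohorts. For almost every transition law, all regimes are identified if and only if the between-cohort ratios of treatment probabilities form a balancing score. In these models a single confounded cohort is never enough, whereas one cohort and an ordinary sequentially randomized trial always are.

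## 1. Introduction

A doctor often knows things about a patient that are missing from the record. An algorithm that is optimal given the record can therefore do worse than the doctor. Stensrud, Laurendeau and Sarvet (2024) resolved this tension for a single binary decision. Their *superoptimal* regime takes the doctor's intended treatment as an input, and it is identified whenever the usual conditional counterfactual means are. They left open the cases of time-varying and non-binary treatments. They also pointed out that the homogeneity assumptions of their instrumental variable analysis may fail, and they asked for control of the error of wrongly overriding the doctor.

The longitudinal problem is hard because the intentions that follow an override are recorded neither in observational data nor in conventional trials. Laurendeau, Sarvet and Stensrud (2026) explain why these data can be insufficient. They concentrate on the smaller class of initiation regimes, which stop consulting the doctor after the first override. For the full superoptimal regime they propose a trial that randomizes among treatment, control and the doctor's choice at every visit.

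We show that the full superoptimal regime can be identified without any experiment. The idea is that hospitals may share the biology of a disease but differ in how they treat it. Because one hospital treats patients in a given state more often than the other, we can test whether a transformation of the next measurement has a mean that is unaffected by treatment. Transformations that pass the test act as negative control outcomes, even if treatment affects every measured variable. We obtain three results.

1. For general state spaces, an explicit recursion of linear equations in the observed law identifies the value of every regime (Theorem 1).
2. For finite state spaces and almost every transition law, a simple condition on the treatment probabilities is necessary and sufficient for identification (Theorem 2). With $d$ unmeasured states, records of $2\lceil\log_2 d\rceil+1$ decisions identify regimes of every duration.
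3. In the finite model, a learned regime controls the probability of a wrong override at every sample size. When the regimes are identified, it is eventually superoptimal (Proposition 2).

To our knowledge, the identification results are new even for regimes that ignore intended treatments.

Three strands of earlier work are closest. The first uses instruments. Provider preference is a familiar instrument (Brookhart et al., 2006). For time-varying treatments, Michael et al. (2024) obtain point identification from an instrument at each visit and a homogeneity condition, while Chen and Zhang (2023) work with bounds. Laurendeau, Sarvet and Stensrud (2024) bound superoptimal values for a point treatment. We need only a baseline cohort label, which may be associated with the unmeasured state. Using an instrument to map outcomes between treatment arms is an idea found, under rank conditions, in Chernozhukov and Hansen (2005) and Vuong and Xu (2017).

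The second strand is proximal inference (Miao, Geng and Tchetgen Tchetgen, 2018; Ying et al., 2023). We borrow its completeness and bridge arguments. We also borrow the use of the past as a proxy from work on partially observed decision processes (Tennenholtz, Shalit and Mannor, 2020; Miao, Qi and Zhang, 2022). Wang, Qi and Shi (2022) identify sequential regimes that use intended actions in this framework. These methods need a designated proxy that the current treatment does not affect. Our model contains no such variable.

The third strand identifies latent dynamic models. Kasahara and Shimotsu (2009) use time-invariant types, and Hu and Shum (2012) restrict the feedback between hidden and observed states. We leave the joint transition unrestricted. Our proof uses the uniqueness of minimal realizations up to a change of basis (Ito, Amari and Kobayashi, 1992; Hsu, Kakade and Zhang, 2012) and polynomial genericity arguments (Allman, Matias and Rhodes, 2009; Huang et al., 2016). Gasse et al. (2021) combine observational and experimental trajectories in a latent model. Variation between decision rules has also been used to identify linear feedback systems (Söderström, Ljung and Gustavsson, 1976) and unrecorded actions (Schur, 2026).

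## 2. Preliminaries

### 2.1. Non-experimental data from several cohorts

Each individual belongs to a cohort $Z\in\{0,\dots,J\}$, for example a hospital. At visits $t=0,\dots,T$ we record covariates $L_t$ and then a treatment $A_t\in\mathcal A=\{0,\dots,K-1\}$, where $K\ge2$. A final measurement $L_{T+1}$ follows. Let $W$ be whatever was recorded before visit 0, and let
$$H_t=(W,L_0,A_0,\dots,A_{t-1},L_t)$$
be the observed history. There is also an unmeasured state $U_t$, and we write $S_t=(L_t,U_t)$. All variables take values in standard Borel spaces. We write $\mathbb E_z$ for expectation in cohort $z$.

### 2.2. Natural treatment values over time

Visit 0 is a run-in visit, and regimes act at visits $1,\dots,T$. The *natural treatment* at a visit is the one the doctor would choose there, given the treatments received so far (Richardson and Robins, 2013). In the observed data, the natural treatment is the treatment received.

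**Assumption 1 (Shared Markov dynamics).** There are kernels $\pi_t^z$ and $q_t$ such that the following hold in cohort $z$, under every regime, and conditionally on all earlier variables, measured or not.

- The natural treatment at visit $t$ has law $\pi_t^z(\cdot\mid S_t)$.
- The next state $S_{t+1}$ has law $q_t(\cdot\mid S_t,a)$, where $a$ is the treatment received.

The transition $q_t$ is the same in all cohorts, which is an exclusion restriction for $Z$. The law of $(W,S_0)$ may differ between cohorts. The unmeasured state may persist, respond to treatment and confound every decision.

**Assumption 2 (Positivity).** All probabilities $\pi^z_t(a\mid s)$ are positive, and the laws of $S_0$ in the different cohorts have the same null sets.

By induction on $t$, the laws of $(S_t,A_t,S_{t+1})$ then have the same null sets in all cohorts. Equalities between functions of these variables are meant almost surely.

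### 2.3. Treatment regimes

A regime $g$ assigns the treatment at visit $t$ as a function $g_t$ of $H_1$ and of the covariates and natural treatments that have arisen through visit $t$. The outcome $Y$ is a known bounded function $y$ of the covariate history and the treatments received. Larger values are preferred.

**Definition 1 (Superoptimal regime).** A regime is *superoptimal* in cohort $z$ if it maximizes $\mathbb E_z(Y^g)$ over all regimes.

This class contains the observed regime $g_{\mathrm{obs}}$, which always follows the doctor. It also contains all conventional dynamic regimes and all initiation regimes, so a superoptimal regime is at least as good as each of them.

For $\bar a=(a_1,\dots,a_T)$, let $P_z^{\bar a}$ be the law of
$$(H_1,\ A_1^{\bar a},\ L_2^{\bar a},\ \dots,\ A_T^{\bar a},\ L_{T+1}^{\bar a})$$
when $\bar a$ is assigned. Here $A_t^{\bar a}$ is the natural treatment. Under Assumption 1,
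$$\mathbb E_z(Y^g)=\sum_{\bar a}\int y\,\prod_{t=1}^T I(g_t=a_t)\,dP_z^{\bar a}. \tag{1}$$
The laws $P_z^{\bar a}$ thus determine the value of every regime, and a superoptimal regime is obtained from them by backward induction. Our task is to identify these laws.

## 3. Identification with a general unmeasured state

We take cohort 0 as the target. The first condition says that the cohorts differ in their practice.

**Assumption 3 (Relevance).** For $t=1,\dots,T$, the matrix $\{\pi_t^z(a\mid S_t)\}_{z,a}$ has rank $K$ almost surely.

For a binary treatment and two cohorts, this says only that $\pi_t^0(1\mid S_t)\ne\pi_t^1(1\mid S_t)$. The size and sign of the difference may depend on $U_t$.

The second condition says that the history is informative about the unmeasured state.

**Assumption 4 (Completeness).** For $t=0,\dots,T$, every $z$ and every bounded $\varphi$, if $\mathbb E_z\{\varphi(S_t)\mid H_t\}=0$ then $\varphi=0$.

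For a bounded function $F$ of $(S_t,S_{t+1})$, define
$$(Q_{t,a}F)(s)=\int F(s,s')\,q_t(ds'\mid s,a).$$
This operator does not depend on the cohort. Assumption 1 gives
$$\mathbb E_z\{I(A_t=a)F\mid H_t\}=\mathbb E_z\{\pi_t^z(a\mid S_t)\,(Q_{t,a}F)(S_t)\mid H_t\}.$$
Hence, under Assumptions 1, 2 and 4,
$$\mathbb E_z\{I(A_t=a)F\mid H_t\}=0\quad\Longleftrightarrow\quad Q_{t,a}F=0. \tag{2}$$

The third condition says that the next measurement is informative too. Fix a class $\mathcal C$ of bounded functions of the covariates that determines finite signed measures, such as indicators of sets or sines and cosines. Put $\mathcal V_{T+1}=\mathcal C$ and, going backwards, define
$$\mathcal F_t=\{Q_{t,a}v:\ a\in\mathcal A,\ v\in\mathcal V_{t+1}\},$$
$$\mathcal V_t=\{f(L_t)\,\pi^0_t(a'\mid S_t)\,\varphi(S_t):\ f\in\mathcal C,\ a'\in\mathcal A,\ \varphi\in\mathcal F_t\}.$$
The members of $\mathcal F_t$ are means of counterfactual futures given $S_t$.

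**Assumption 5 (Bridges).** For $t=0,\dots,T$, every $\varphi\in\mathcal F_t$ and every $b\in\mathcal A$, there is a bounded $h(L_t,L_{t+1})$ with $Q_{t,b}h=\varphi$.

For finite state spaces, this holds if the laws of $L_{t+1}$ given $(L_t,U_t,A_t)=(l,u,b)$ are linearly independent as $u$ varies. Example 1 below has continuous states.

Assumption 5 asserts that bridges exist, but it does not say how to find them. The difficulty is to compare functions of $U_t$ across treatment arms, and the next definition addresses it.

**Definition 2 (Neutral and certified families).** Let $1\le t\le T$, and let $h=(h_b)_{b\in\mathcal A}$ be a family of bounded functions of $(L_t,L_{t+1})$.

- The family is *neutral* if $Q_{t,b}h_b$ does not depend on $b$.
- The family is *certified* if, for every $f\in\mathcal C$ and $b\in\mathcal A$, there is a bounded $k(L_{t-1},L_t)$, common to all cohorts, such that
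$$\mathbb E_z\big[I(A_{t-1}=b)\{f(L_t)\,h_{A_t}(L_t,L_{t+1})-k(L_{t-1},L_t)\}\mid H_{t-1}\big]=0\quad\text{for all }z. \tag{3}$$

For a neutral family, $h_{A_t}(L_t,L_{t+1})$ is a negative control outcome in the mean. Neutrality involves the unmeasured state, whereas certification is a property of the observed law.

**Lemma 1.** *Under Assumptions 1–4, every certified family is neutral. If Assumption 5 also holds and $Q_{t,b}h_b=\varphi\in\mathcal F_t$ for all $b$, then $h$ is certified.*

*Proof.* Put
$$\varphi^z(s)=\sum_{b}\pi_t^z(b\mid s)\,(Q_{t,b}h_b)(s).$$
In cohort $z$, the mean of $h_{A_t}(L_t,L_{t+1})$ given $S_t$ and all earlier variables is $\varphi^z(S_t)$. By (2) at visit $t-1$, condition (3) is therefore equivalent to
$$Q_{t-1,b}(f\varphi^z)=Q_{t-1,b}k\quad\text{for all }z. \tag{4}$$

Suppose that $h$ is certified. The right side of (4) is free of $z$, so $Q_{t-1,b}\{f(\varphi^z-\varphi^0)\}=0$ for all $f$, $b$ and $z$. By (2),
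$$\mathbb E_0\{I(A_{t-1}=b)\,f(L_t)\,(\varphi^z-\varphi^0)(S_t)\mid H_{t-1}\}=0 .$$
Since $\mathcal C$ determines signed measures, it follows that $\mathbb E_0\{(\varphi^z-\varphi^0)(S_t)\mid H_t\}=0$. Completeness gives $\varphi^z=\varphi^0$. Thus
$$\sum_b\pi_t^z(b\mid S_t)\,\{Q_{t,b}h_b-\varphi^0\}(S_t)=0\quad\text{for all }z,$$
and relevance forces $Q_{t,b}h_b=\varphi^0$ for every $b$.

For the second claim, $\varphi^z=\varphi$ for all $z$. Moreover,
$$Q_{t-1,b}(f\varphi)=\sum_{a'}Q_{t-1,b}\{f\,\pi_t^0(a'\mid\cdot)\,\varphi\}$$
is a finite sum of members of $\mathcal F_{t-1}$. The sum of their bridges in arm $b$ is a bounded $k$ satisfying (4). ∎

We can now state the first main result.

**Theorem 1 (Identification of all regimes).** *Suppose that Assumptions 1–5 hold. Fix assigned treatments $a_1,\dots,a_T$, natural treatments $a_1',\dots,a_T'$ and functions $f_1,\dots,f_{T+1}\in\mathcal C$. Put $G_{T+1}=f_{T+1}(L_{T+1})$. For $t=T,\dots,1$, choose a certified family $h^t$ at visit $t$ with*
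$$\mathbb E_0\big[I(A_t=a_t)\{h^t_{a_t}(L_t,L_{t+1})-G_{t+1}\}\mid H_t\big]=0, \tag{5}$$
*and put*
$$G_t=f_t(L_t)\,I(A_t=a_t')\,h^t_{a_t'}(L_t,L_{t+1}).$$
*Such families exist, and every choice of them gives*
$$\mathbb E_0\Big\{\prod_{t=1}^{T+1}f_t(L_t^{\bar a})\prod_{t=1}^TI(A_t^{\bar a}=a_t')\ \Big|\ H_1\Big\}=\mathbb E_0(G_1\mid H_1). \tag{6}$$
*Consequently, the laws $P_0^{\bar a}$, the values of all regimes, and the superoptimal regimes in cohort 0 are identified.*

*Proof.* Define $v_{T+1}=f_{T+1}$ and
$$\varphi_t=Q_{t,a_t}v_{t+1}\in\mathcal F_t,\qquad v_t=f_t\,\pi_t^0(a_t'\mid\cdot)\,\varphi_t\in\mathcal V_t .$$
By Assumption 1, the left side of (6) equals $\mathbb E_0\{v_1(S_1)\mid H_1\}$. It therefore suffices to show that, in cohort 0, the mean of $G_t$ given $S_t$ and all earlier variables is $v_t(S_t)$.

This is true for $t=T+1$. Suppose that it is true for $t+1$. Then $G_{t+1}$ may be replaced by $v_{t+1}(S_{t+1})$ in (5), and (2) shows that (5) is equivalent to
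$$Q_{t,a_t}h^t_{a_t}=\varphi_t .$$
Assumption 5 provides a family with $Q_{t,b}h_b^t=\varphi_t$ for all $b$. It satisfies (5), and it is certified by Lemma 1. This proves existence.

Now take any certified solution of (5). It is neutral by Lemma 1, so $Q_{t,a_t'}h^t_{a_t'}=\varphi_t$. The conditional mean of $G_t$ is therefore $f_t\,\pi_t^0(a_t'\mid\cdot)\,\varphi_t=v_t$, which completes the induction.

Products of members of $\mathcal C$ determine signed measures on the product space, as one sees by fixing all factors but one in turn. Hence (6) determines $P_0^{\bar a}$, and (1) gives the remaining claims. ∎

**Remark 1 (Interpretation).** Equation (5) summarizes the future among individuals who received $a_t$. Certification transfers this summary to individuals whose doctor chose $a_t'$. Each step thus reconstructs an override that never took place. The bridges need not be unique, and the unmeasured state is never recovered.

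**Remark 2 (Falsification).** Whether (3) and (5) have solutions is a property of the observed law. If they have none, then at least one of Assumptions 1–5 is false.

**Example 1 (A continuous multivariate confounder).** Let $W$, $L_t$ and $U_t$ take values in $\mathbb R^p$, and let $(W,S_0)$ be nondegenerate Gaussian in each of two cohorts. Given $S_t=s$ and a binary treatment $a$, let $S_{t+1}$ be Gaussian with mean affine in $s$ and a nonsingular covariance that is free of $s$. All coefficients may depend on $a$. Suppose that the following $p\times p$ regression coefficients are invertible:

- that of $W$ in the regression of $U_0$ on $(W,L_0)$, in each cohort;
- that of $U_t$ in the regression of $L_{t+1}$ on $S_t$, in each arm;
- that of $U_t$ in the regression of $U_{t+1}$ on $(S_t,L_{t+1})$, in each arm.

Call a function *band-limited* if it is the Fourier transform of a finite complex measure with compact support. At each visit, let $\pi_t^0(1\mid\cdot)$ and $\pi_t^1(1\mid\cdot)$ be any two distinct band-limited functions with values in $(0,1)$. Then Assumptions 1–5 hold; see Appendix C. Treatment may affect every coordinate of $L_{t+1}$ and $U_{t+1}$.

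## 4. On experimental data

A conventional sequentially randomized trial can serve as a cohort. In that cohort, $\pi_t^z$ is the randomization probability, and the doctors' intentions are not recorded. One trial then suffices for any number of treatments.

**Proposition 1.** *Suppose that Assumptions 1, 2, 4 and 5 hold, and that $\pi_t^1(a\mid l,u)$ does not depend on $u$. Then the conclusions of Theorem 1 hold for every $K$, with certification replaced by the requirement that*
$$\mathbb E_1\{h_b(L_t,L_{t+1})\mid H_t,A_t=b\}$$
*be the same for all $b$.*

*Proof.* By randomization, this expectation equals $\mathbb E_1\{(Q_{t,b}h_b)(S_t)\mid H_t\}$. By completeness, the requirement holds if and only if $h$ is neutral. It therefore has both properties in Lemma 1, and the proof of Theorem 1 used Assumption 3 only through that lemma. ∎

The trial participants need not be representative of the target cohort. Proposition 1 does not contradict the limitations described by Laurendeau, Sarvet and Stensrud (2026), because it adds Markov, completeness and bridge conditions.

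## 5. On the exact condition for identification

Theorem 1 needs rich measurements and $K$ cohorts. We now show that neither is necessary when the states are finite, and we determine exactly how the cohorts must differ.

Let $L_t$ take $m\ge2$ values, let $U_t$ take $d\ge2$ values, and let $W$ be empty. Suppose that Assumption 1 holds with kernels $q$ and $\pi^z$ that do not depend on $t$. Let $\mu^z$ be the law of $S_0$ in cohort $z$. The parameter
$$\theta=\{q,\ (\pi^z,\mu^z)_{z=0}^J\}$$
ranges over a compact product of simplices $\Theta$. No relation between $m$, $d$, $K$ and $J$ is imposed. In particular, the only measurement at each visit may be a binary outcome.

For positive treatment probabilities, define the vector of ratios
$$\rho(l,u)=\left\{\frac{\pi^z(a\mid l,u)}{\pi^0(a\mid l,u)}\right\}_{z,a}.$$

**Definition 3 (Ratio condition).** The *ratio condition* holds if, for all $l$, $u$ and $v$,
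$$\rho(l,u)=\rho(l,v)\quad\Longrightarrow\quad\pi^0(\cdot\mid l,u)=\pi^0(\cdot\mid l,v).$$

Equivalently, $\{L_t,\rho(S_t)\}$ is a balancing score in every cohort, in the sense of Rosenbaum and Rubin (1983).

**Theorem 2 (A necessary and sufficient condition).** *Fix an integer $w\ge\log_2d$, any positive treatment probabilities $\pi^z$ and any initial laws $\mu^z$. For Lebesgue-almost every $q$, the following are equivalent.*

*(a) The ratio condition holds.*

*(b) Every $\tilde\theta\in\Theta$ that reproduces the law of $(L_0,A_0,\dots,A_{2w},L_{2w+1})$ in all cohorts also reproduces $P_z^{\bar a}$, for every cohort $z$, horizon $T$ and sequence $\bar a$.*

*(c) Every $\tilde\theta\in\Theta$ that reproduces the laws of observed trajectories of all lengths in all cohorts also reproduces the law of $L_2^{a}$ in cohort 0, for every $a\in\mathcal A$.*

The proof is in Appendix A. The theorem is a dichotomy. Either short records identify every regime at every horizon, or unlimited follow-up fails to identify the one-step effect of a single treatment. The exceptional values of $q$ lie in the zero set of a nonzero polynomial. The competing parameter $\tilde\theta$ is arbitrary and need not be generic or positive.

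**Corollary 1.** *In the setting of Theorem 2, the following hold for almost every $q$.*

1. *A single cohort identifies all regimes if and only if its treatment probabilities do not depend on $u$.*
2. *Two cohorts with a binary treatment identify all regimes unless, for some $l$, there are states $u$ and $v$ with*
$$\pi^0(1\mid l,u)=\pi^1(1\mid l,u)\ \neq\ \pi^0(1\mid l,v)=\pi^1(1\mid l,v).$$
3. *For every $K$, two cohorts identify all regimes for almost every pair $(\pi^0,\pi^1)$.*
4. *For every $K$ and every positive $\pi^0$, cohort 0 and a trial that randomizes given $L_t$ identify all regimes.*

*Proof.* We check the ratio condition in each case.

1. With one cohort, $\rho$ is constant.
2. Write $r_a=\pi^1(a\mid l,u)/\pi^0(a\mid l,u)$. Then $r_0\pi^0(0\mid l,u)+r_1\pi^0(1\mid l,u)=1$. This determines $\pi^0(\cdot\mid l,u)$ unless $r_0=r_1=1$.
3. For almost every pair, $\rho(l,\cdot)$ is injective.
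4. Since $\pi^1$ depends only on $l$, the ratios determine $\pi^0$. ∎

**Remark 3 (Necessity for superoptimal values).** Suppose that the ratio condition fails, and take $a$ and $l'$ for which $P_0(L_2^a=l')$ is not identified. Let $T=1$, and let the outcome be $I(L_2=l')$ plus a bonus of 2 for receiving $a$. Assigning $a$ to everyone is then both optimal and superoptimal, and its value is not identified.

**Remark 4 (Changes in practice).** Stensrud, Laurendeau and Sarvet (2024) warn that a change in doctors' behaviour can invalidate a superoptimal regime. Here such a change supplies a new cohort, provided the transition law is unchanged. Adding a cohort preserves the ratio condition. For almost every $q$, the superoptimal regime can therefore be relearned from observational data collected after the change.

## 6. On error control

Remain in the finite model, and fix a target cohort, a horizon and an outcome. There are then finitely many regimes. The value $v_g(\theta)$ of each is a polynomial in $\theta$.

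Suppose that each cohort provides $n$ independent records of the length in Theorem 2(b). Let $p(\theta)\in\mathbb R^N$ collect the probabilities of all possible records in all cohorts, and let $\hat p$ collect their empirical frequencies. For $0<\alpha<1$, put
$$\Theta_n=\{\tilde\theta\in\Theta:\ \|p(\tilde\theta)-\hat p\|_\infty\le r_n\},\qquad r_n=\sqrt{\frac{\log(2N/\alpha)}{2n}}.$$
Following the principle of robust improvement over a baseline (Ghavamzadeh, Petrik and Chow, 2016), let $\hat g$ maximize
$$\min_{\tilde\theta\in\Theta_n}\{v_g(\tilde\theta)-v_{g_{\mathrm{obs}}}(\tilde\theta)\}.$$
We take $\hat g=g_{\mathrm{obs}}$ if it is a maximizer or if $\Theta_n$ is empty.

**Proposition 2.** *For every $\theta$ and $n$, the event $\{\theta\in\Theta_n\}$ has probability at least $1-\alpha$. On this event the following hold.*

1. *Either $\hat g=g_{\mathrm{obs}}$, or $\hat g$ is strictly better than $g_{\mathrm{obs}}$.*
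2. *If statement (b) of Theorem 2 holds at $\theta$, then $\hat g$ is superoptimal once $n$ exceeds a constant depending on $\theta$ and $\alpha$.*
3. *If $J\ge1$, then for almost every $\theta$ there is a constant $C(\theta)$ such that $|v_g(\tilde\theta)-v_g(\theta)|\le C(\theta)\,r_n$ for all $g$ and all $\tilde\theta\in\Theta_n$.*

The proof is in Appendix B. The first guarantee does not require identification. By the third, the ranges of $v_g$ and $\max_gv_g$ over $\Theta_n$ give simultaneous confidence intervals of length $O(n^{-1/2})$.

## 7. Future directions

Our results exchange experimental control for structural assumptions, and these are not guaranteed by design. The Markov and exclusion restrictions in Assumption 1 need subject-matter support. Theorem 2 also takes the number of unmeasured states as given. A sensitivity analysis for these assumptions would be useful.

Assumption 1 further requires that doctors form their intentions in the same way once a regime is deployed. Remark 4 covers changes that have been observed, but not strategic responses to the regime itself.

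Finally, we have studied estimation only in the finite model, where the constants in Proposition 2 can be large near the exceptional set. With continuous states, equations (3) and (5) are typically ill-posed. Their linearity suggests adapting the estimators used in proximal inference, and we leave the resulting rates open.

## Appendix

### A. Proof of Theorem 2

#### A.1. Matrix notation

Label the covariate values $0,\dots,m-1$ and the unmeasured states $0,\dots,d-1$. Let $\mathbf 1$ denote a vector of ones, and define:

- $M_{lal'}$, the $d\times d$ matrix with $(u',u)$ entry $q(l',u'\mid l,u,a)$;
- $D^z_{la}$, the diagonal matrix with entries $\pi^z(a\mid l,u)$;
- $\mu^z_l$, the vector with entries $\mu^z(l,u)$;
- $C^z_{lal'}=M_{lal'}D^z_{la}$.

When $\bar a$ is assigned, the probability of covariates $l_0,\dots,l_{T+1}$ and natural treatments $a_0',\dots,a_T'$ is
$$\mathbf 1^\top M_{l_Ta_Tl_{T+1}}D^z_{l_Ta_T'}\cdots M_{l_0a_0l_1}D^z_{l_0a_0'}\,\mu^z_{l_0}, \tag{7}$$
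where $a_0=a_0'$. The observed probabilities are the case $a_t=a_t'$ for all $t$.

Let $B_l^z$ be the matrix whose columns are the vectors $P_z(H_w=h,\,U_w=\cdot)$, indexed by the histories $h$ that end in $L_w=l$.

Let $O_l^z$ be the matrix whose $u$th column is the law of $(A_t,L_{t+1},\dots,A_{t+w-1},L_{t+w})$ given $S_t=(l,u)$ in cohort $z$. It does not depend on $t$, and $\mathbf 1^\top O_l^z=\mathbf 1^\top$.

#### A.2. Three generic properties

**Lemma 2.** *For any positive $\pi^z$ and any $\mu^z$, the following hold for almost every $q$.*

*(G1) Every $B_l^z$ and every $O_l^z$ has rank $d$.*

*(G2) The only $d\times d$ matrices $X_{l'}$ and $Y_{la}$ that satisfy*
$$X_{l'}M_{lal'}=M_{lal'}Y_{la},\qquad \mathbf 1^\top X_{l'}=0\qquad\text{for all }l,a,l'$$
*are zero.*

*(G3) All entries of $q$ are positive, and the marginal probabilities $q(l'\mid l,u,a)$ are distinct as $u$ varies.*

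*Proof.* Property (G3) is clear. Each requirement in (G1) and (G2) says that a matrix with entries polynomial in $q$ has full rank. A polynomial that is nonzero at one point of a product of simplices is nonzero almost everywhere on it. It therefore suffices to give one transition law for each requirement.

*The matrices $B_l^z$.* Choose $l^*$ with $P_z(L_0=l^*)>0$. Let $L_{t+1}$ be uniform and independent of the past, and let
$$U_{t+1}=\{2U_t\,I(L_t\ne l^*)+A_t\}\bmod d .$$
Consider histories with $L_0=l^*$, with $L_1,\dots,L_{w-1}\neq l^*$, with $L_w=l$, and with treatments in $\{0,1\}$. They have positive probability, and on them
$$U_w=\sum_{t<w}2^{w-1-t}A_t\bmod d .$$
Since $2^w\ge d$, the columns of $B_l^z$ include a positive multiple of every unit vector.

*The matrices $O_l^z$.* Let $L_{t+1}=U_t\bmod 2$ and $U_{t+1}=\lfloor U_t/2\rfloor$. The next $w$ covariates are then the binary digits of $U_t$. The columns of $O_l^z$ are nonzero and have disjoint supports.

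*Property (G2).* Let $U_{t+1}=U_t$. After a treatment $a\neq0$, let $L_{t+1}$ be uniform. After $a=0$, let it have law $\kappa(\cdot\mid U_t)$, where these laws are positive and distinct.

The equations for $a=1$ show that all the $X_{l'}$ equal one matrix $X$. The equations for $a=0$ read
$$X(i,j)\,\kappa(l'\mid j)=\kappa(l'\mid i)\,Y_{l0}(i,j).$$
Summing over $l'$ gives $X=Y_{l0}$. Because the laws $\kappa(\cdot\mid u)$ are distinct, $X$ is diagonal. Its columns sum to zero, so $X=0$. Every $M_{lal'}$ is invertible, so every $Y_{la}$ is zero as well. ∎

#### A.3. Parameters with the same observed law

A tilde marks quantities computed under $\tilde\theta$. The next lemma shows that the cohorts must share one change of basis, and that it preserves the ratios.

**Lemma 3.** *Suppose that $\theta$ has positive treatment probabilities and satisfies (G1) and (G2). Let $\tilde\theta\in\Theta$ reproduce the law of $(L_0,A_0,\dots,L_{2w+1})$ in all cohorts. Then $\tilde\theta$ has positive treatment probabilities, and there are invertible matrices $R_l$, not depending on $z$, with*
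$$\mathbf 1^\top R_l=\mathbf 1^\top,\qquad \tilde\mu_l^z=R_l\mu_l^z,\qquad \tilde C^z_{lal'}R_l=R_{l'}C^z_{lal'}. \tag{8}$$
*Moreover,*
$$R_l(u',u)\neq0\quad\Longrightarrow\quad\tilde\rho(l,u')=\rho(l,u). \tag{9}$$

*Proof.* **Step 1: a change of basis within each cohort.** Fix $z$ and omit it from the notation. The entries of $O_lB_l$ are probabilities of observed records with $2w$ decisions, so
$$O_lB_l=\tilde O_l\tilde B_l .$$
The left side has rank $d$. Hence $\tilde O_l$ has a left inverse $\tilde O_l^{+}$.

Put $R_l=\tilde O_l^{+}O_l$. Then $R_lB_l=\tilde B_l$, and so $\tilde O_lR_lB_l=O_lB_l$. Since $B_l$ has full row rank, $\tilde O_lR_l=O_l$. It follows that $R_l$ is invertible and that $\mathbf 1^\top R_l=\mathbf 1^\top$.

Records with $w$ decisions give $O_l\mu_l=\tilde O_l\tilde\mu_l$. Records with $2w+1$ decisions give
$$O_{l'}C_{lal'}B_l=\tilde O_{l'}\tilde C_{lal'}\tilde B_l .$$
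Cancelling $\tilde O$ on the left and $B$ on the right proves (8), with matrices $R_l^z$ that may still depend on $z$.

**Step 2: positivity.** Fix $l$ and $a$. If $M_{lal'}x=0$ for all $l'$, then $Y_{la}=x\mathbf 1^\top$, with all other unknowns zero, solves the system in (G2). Hence $x=0$.

Step 1 gives
$$\tilde M_{lal'}\tilde D^z_{la}R_l^z=R^z_{l'}M_{lal'}D^z_{la}. \tag{10}$$
If $\tilde D^z_{la}R_l^zx=0$, then $M_{lal'}D^z_{la}x=0$ for all $l'$, so $x=0$. Thus $\tilde D^z_{la}$ is invertible.

**Step 3: the change of basis is common to the cohorts.** Solve (10) for $\tilde M_{lal'}$, which does not depend on $z$, and equate the expressions for cohorts $0$ and $z$. This gives $X_{l'}M_{lal'}=M_{lal'}Y_{la}$, where
$$X_{l'}=(R^z_{l'})^{-1}R^0_{l'},\qquad Y_{la}=D^z_{la}\,(\tilde D^z_{la}R_l^z)^{-1}\,\tilde D^0_{la}R^0_l\,(D^0_{la})^{-1}.$$
Also $\mathbf 1^\top X_{l'}=\mathbf 1^\top$. The matrices $X_{l'}-I$ and $Y_{la}-I$ therefore solve the system in (G2), and so they vanish.

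From $X_l=I$ we get $R_l^z=R_l^0=:R_l$. The identity $Y_{la}=I$ then rearranges to
$$\tilde D^z_{la}(\tilde D^0_{la})^{-1}R_l=R_l\,D^z_{la}(D^0_{la})^{-1}.$$
Its $(u',u)$ entries, over all $z$ and $a$, give (9). ∎

#### A.4. Proof of the equivalence

Fix $q$ satisfying (G1)–(G3). It is immediate that (b) implies (c).

**(a) implies (b).** Take $\tilde\theta$ as in (b), and apply Lemma 3. Fix $l$, $a$ and $z$.

Each row of $R_l$ is nonzero. By (9), the states $u$ in the support of a row have the same $\rho(l,u)$. By the ratio condition, they have the same $\pi^z(a\mid l,u)$. Hence there is a diagonal matrix $\Delta$ with
$$\Delta R_l=R_lD^z_{la}.$$
Multiply the last identity in (8) on the left by $\mathbf 1^\top$ and sum over $l'$. This gives
$$\mathbf 1^\top\tilde D^z_{la}R_l=\mathbf 1^\top D^z_{la}=\mathbf 1^\top R_lD^z_{la}=\mathbf 1^\top\Delta R_l .$$
As $R_l$ is invertible and both matrices are diagonal, $\tilde D^z_{la}=\Delta$. Together with (10), this yields
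$$\tilde D^z_{la}R_l=R_lD^z_{la},\qquad \tilde M_{lal'}R_l=R_{l'}M_{lal'}. \tag{11}$$
By (8) and (11), the matrices $R_l$ cancel in every product (7). All the laws $P_z^{\bar a}$ therefore agree under $\theta$ and $\tilde\theta$.

**(c) implies (a).** Suppose that the ratio condition fails. Then there are $l^*$, $u$, $v$ and $a^*$ such that $\rho(l^*,u)=\rho(l^*,v)$ and
$$\pi_u:=\pi^0(a^*\mid l^*,u)\ \ne\ \pi_v:=\pi^0(a^*\mid l^*,v).$$
Let $e_u$ and $e_v$ be unit vectors, and put $E=(e_u-e_v)e_v^\top$. For small $\varepsilon>0$, let $R_{l^*}=I+\varepsilon E$, and let $R_l=I$ for $l\neq l^*$. Then $\mathbf 1^\top R_l=\mathbf 1^\top$, and $R_l$ commutes with each matrix $\Lambda^z_{la}=D^z_{la}(D^0_{la})^{-1}$. Define
$$\tilde\mu_l^z=R_l\mu_l^z,\qquad \tilde D^z_{la}=\operatorname{diag}(\mathbf 1^\top D^z_{la}R_l^{-1}),\qquad \tilde M_{lal'}=R_{l'}M_{lal'}D^0_{la}R_l^{-1}(\tilde D^0_{la})^{-1}.$$

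These define a point $\tilde\theta\in\Theta$. Indeed, each $\tilde\mu^z$ is a probability law,
$$\sum_a\tilde D^z_{la}=I,\qquad \sum_{l'}\mathbf 1^\top\tilde M_{lal'}=\mathbf 1^\top,$$
and for small $\varepsilon$ the new treatment and transition probabilities are positive by (G3) and continuity.

The commutation property gives $\tilde D^z_{la}=\tilde D^0_{la}\Lambda^z_{la}$, and hence
$$\tilde C^z_{lal'}=R_{l'}C^z_{lal'}R_l^{-1}\quad\text{for every }z.$$
Thus $\tilde\theta$ reproduces the observed laws of all lengths in all cohorts.

It remains to compare the counterfactual laws. Let $x=P_0(L_1=l^*,U_1=\cdot)$, which has positive entries by (G3). Write $D=D^0_{l^*a^*}$, $\tilde D=\tilde D^0_{l^*a^*}$ and $R=R_{l^*}$. Under $\tilde\theta$,
$$\tilde P_0(L_1=l^*,L_2^{a^*}=l')=\mathbf 1^\top M_{l^*a^*l'}\,DR^{-1}\tilde D^{-1}R\,x ,$$
while the corresponding probabilities for $L_1\neq l^*$ are unchanged. Since $\tilde D=D-\varepsilon(\pi_u-\pi_v)e_ve_v^\top+O(\varepsilon^2)$,
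$$DR^{-1}\tilde D^{-1}R=I+\varepsilon\Big\{-DED^{-1}+\frac{\pi_u-\pi_v}{\pi_v}e_ve_v^\top+E\Big\}+O(\varepsilon^2)=I+\varepsilon\Big(1-\frac{\pi_u}{\pi_v}\Big)E+O(\varepsilon^2).$$
The derivative of $\tilde P_0(L_2^{a^*}=l')$ at $\varepsilon=0$ is therefore
$$\Big(1-\frac{\pi_u}{\pi_v}\Big)\,x_v\,\{q(l'\mid l^*,u,a^*)-q(l'\mid l^*,v,a^*)\}.$$
This is nonzero by (G3), so (c) fails. ∎

### B. Proof of Proposition 2

The probability bound follows from Hoeffding's inequality and a union bound. Suppose that $\theta\in\Theta_n$. Then every $\tilde\theta\in\Theta_n$ satisfies $\|p(\tilde\theta)-p(\theta)\|_\infty\le2r_n$.

*Part 1.* The criterion is zero at $g_{\mathrm{obs}}$. If $\hat g\ne g_{\mathrm{obs}}$, it is positive at $\hat g$, and hence $v_{\hat g}(\theta)>v_{g_{\mathrm{obs}}}(\theta)$.

*Part 2.* Let $\eta_n$ be the supremum of $|v_g(\tilde\theta)-v_g(\theta)|$ over all $g$ and all $\tilde\theta$ with $\|p(\tilde\theta)-p(\theta)\|_\infty\le2r_n$. Compactness, continuity and statement (b) imply that $\eta_n\to0$. The definition of $\hat g$ gives
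$$v_{\hat g}(\theta)\ge\max_gv_g(\theta)-4\eta_n .$$
There are finitely many regimes, so $\hat g$ is superoptimal for all large $n$.

*Part 3.* By Lemma 2 and Fubini's theorem, almost every $\theta$ is an interior point at which (G1) and (G2) hold and each $\rho(l,\cdot)$ is injective.

At such a point, (9) shows that each row of $R_l$ has exactly one nonzero entry. Since $R_l$ is invertible and its columns sum to one, it is a permutation matrix. By (8) and (11), the fibre $p^{-1}\{p(\theta)\}$ consists of the finitely many relabellings of the unmeasured states, made separately for each $l$.

The Jacobian of the polynomial map $p$ attains its maximal rank on an open set of full measure. If that rank were less than $\dim\Theta$, the constant rank theorem would give an infinite fibre through each point of this set, which is a contradiction. So for almost every $\theta$, the Jacobian is injective at $\theta$ and at each relabelling of it.

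Near each relabelling $\theta^*$ we therefore have
$$\|\tilde\theta-\theta^*\|\le C\,\|p(\tilde\theta)-p(\theta)\|_\infty .$$
Outside these neighbourhoods, $\|p(\tilde\theta)-p(\theta)\|_\infty$ is bounded away from zero by compactness. The values $v_g$ are Lipschitz and invariant under relabelling, and the claim follows. ∎

### C. Verification of Example 1

Assumptions 1 and 2 hold by construction, and each $S_t$ has a positive Lebesgue density. Let $\mathcal C$ consist of the functions $\cos(\xi^\top l)$ and $\sin(\xi^\top l)$ with rational $\xi$.

*Relevance.* The difference $\pi_t^1(1\mid\cdot)-\pi_t^0(1\mid\cdot)$ is real analytic and not identically zero. It is therefore nonzero almost everywhere.

*Completeness.* A bounded function whose convolution with a nondegenerate Gaussian density vanishes almost everywhere is itself zero almost everywhere. Together with the first invertibility condition, this gives completeness at visit 0.

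Suppose that completeness holds at visit $t$ and that $\mathbb E_z\{\varphi(S_{t+1})\mid H_{t+1}\}=0$. By (2), $Q_{t,a}(f\varphi)=0$ for all $f$ in the countable class $\mathcal C$. Hence, for almost every $(l,u,l')$,
$$\mathbb E\{\varphi(l',U_{t+1})\mid S_t=(l,u),\,A_t=a,\,L_{t+1}=l'\}=0 .$$
By the third invertibility condition, the conditional mean of $U_{t+1}$ is an invertible affine function of $u$. The convolution argument gives $\varphi=0$.

*Bridges.* Band-limited functions are closed under products and under the Gaussian operators $Q_{t,a}$. Thus every $\varphi\in\mathcal F_t$ has the form
$$\varphi(l,u)=\int e^{i\xi^\top l+i\zeta^\top u}\,\nu(d\xi,d\zeta)$$
for a finite complex measure $\nu$ with compact support.

In arm $b$, write $L_{t+1}=c+\Gamma L_t+\Phi U_t+\epsilon$ with $\epsilon\sim N(0,\Sigma)$. The matrix $\Phi$ is invertible by the second condition. With $\eta=\Phi^{-\top}\zeta$, put
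$$h(l,l')=\operatorname{Re}\int\exp\Big\{i\xi^\top l+i\eta^\top(l'-c-\Gamma l)+\tfrac12\eta^\top\Sigma\eta\Big\}\,\nu(d\xi,d\zeta).$$
This function is bounded because $\nu$ has compact support. The Gaussian characteristic function gives $Q_{t,b}h=\varphi$. ∎
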